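\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\ul}{\mathrm{ul}}
\newcommand{\bl}{\bm{l}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\bvp}{\bm{\varphi}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\begin{center}
{\Large\bf
A short proof of the well-posedness \\[0.5ex]
of the Kakinuma model for interfacial gravity waves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Kakinuma model describes gravity waves at the interface between two layers of water under a rigid lid.
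V.~Duch\^ene and T.~Iguchi proved that it is locally well-posed in Sobolev spaces under compatibility, non-cavitation, and stability conditions.
We give a simpler proof of their theorem, with the same hypotheses and the same conclusion.
Taking the elevation of the interface and its time derivative as the only unknowns, we show that the model is equivalent to one scalar wave equation with nonlocal coefficients.
The compatibility conditions then hold identically, the stability condition is the hyperbolicity of this equation, and the contraction principle gives the solution.
The Hamiltonian structure of the model follows from the same elimination.
\end{abstract}

\section{Introduction}
We study two layers of immiscible, incompressible, and inviscid water, with constant densities $\rho_1$ above and $\rho_2$ below, in irrotational motion under the gravity $g$.
With $\bm{x}\in\mathbf{R}^n$ the horizontal and $z$ the vertical coordinate, the water lies between a rigid lid $z=h_1$ and a bottom $z=-h_2+b(\bm{x})$, and the layers meet along $z=\zeta(\bm{x},t)$.
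Without interfacial tension, the Kelvin--Helmholtz instability makes the full equations ill-posed in Sobolev spaces; see D.~Lannes~\cite{Lannes} and the references therein.
T.~Kakinuma~\cite{Kakinuma} obtained a model by restricting the two-layer form of the variational principle of J.~C.~Luke~\cite{Luke} to velocity potentials with prescribed vertical profiles.
Here the potentials are
\begin{equation}\label{ansatz}
\Phi_1^{\rm app}=\sum_{i=0}^N(h_1-z)^{2i}\phi_{1,i}(\bm{x},t),\qquad
\Phi_2^{\rm app}=\sum_{i=0}^{N^*}(z+h_2-b(\bm{x}))^{p_i}\phi_{2,i}(\bm{x},t),
\end{equation}
with integers $0=p_0<p_1<\cdots<p_{N^*}$.
The resulting Kakinuma model has $N+N^*+2$ equations for $\partial_t\zeta$ and a single equation for the time derivatives of all the $\phi_{k,i}$.
Its initial data must therefore satisfy compatibility conditions.

The one-layer analogue, the Isobe--Kakinuma model, was solved locally in time by Y.~Murakami and T.~Iguchi~\cite{MI} in a special case and by R.~Nemoto and T.~Iguchi~\cite{NI} in general.
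The well-posedness of the Kakinuma model itself is due to V.~Duch\^ene and T.~Iguchi~\cite[Theorem 2.1]{DI}.
Their proof, the only one known to us, regularizes the whole system parabolically and shows that the regularized flow preserves the compatibility conditions.
It then estimates the derivatives of all the unknowns, with a matrix of differential operators as symmetrizer, and ends with a compactness argument and a separate argument for the continuity in time.
The sequel~\cite{DI2} takes the solution from~\cite{DI} and obtains estimates that are uniform in the shallow water regime, a question that we do not treat.

In this paper we prove the same theorem without these steps.
We read the equations for $\partial_t\zeta$ as elliptic systems which determine the $\phi_{k,i}$ from $U=(\zeta,\partial_t\zeta)$.
No constraint is then left, and the remaining equation turns out to be
\begin{equation}\label{wave}
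\partial_t^2\zeta+\nabla\cdot\bigl(2\bu\,\partial_t\zeta+(\bu\otimes\bu-G)\nabla\zeta\bigr)=F.
\end{equation}
The vector $\bu$, the matrix $G$, and the scalar $F$ are nonlocal functions of $U$, but they have the regularity that Picard iteration requires, and $G$ is positive exactly under the stability condition.
Two observations keep the argument short.
First, the principal part of each elliptic system is a matrix times the scalar Laplacian.
Elliptic regularity is thus immediate, and one identity, \eqref{key} below, yields both the regularity of $\partial_t^2\zeta$ and the equation~\eqref{wave}.
Second, the property of being bounded in one norm and Lipschitz in the next lower norm passes through products and elliptic inverses.
The remainders therefore never have to be written out, and the time derivatives of the coefficients need no separate estimate.

The idea of passing to a scalar second order equation is not ours.
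D.~Bresch and M.~Renardy~\cite{BR} used it, together with the theory of T.~J.~R.~Hughes, T.~Kato, and J.~E.~Marsden~\cite{HKM}, for the two-layer shallow water equations, which are the case $N=N^*=0$.
In~\cite[Section 5.1]{DI} the constant coefficient version of~\eqref{wave} is derived for the linearized model and serves to find the symmetrizer; the approach of~\cite{BR} is mentioned there but not followed.
The identity~\eqref{form} comes from~\cite{NI,DI}, and the system~\eqref{system} appears in~\cite[Section 6]{DI} with $\eta$ as an auxiliary variable.
The iteration scheme is the classical one of T.~Kato~\cite{Kato} and A.~Majda~\cite{Majda}.
What we add is the exact nonlinear reduction, for all $N$ and $N^*$ and a variable bottom, at the regularity of the theorem.
We use no result of~\cite{DI}, and quote only standard facts on Sobolev spaces and linear equations.

The paper is organized as follows.
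Section~\ref{sect:model} states the model and the theorem.
Section~\ref{sect:elliptic} solves two elliptic problems, and Section~\ref{sect:reduction} derives~\eqref{wave}.
Section~\ref{sect:linear} treats the linear wave equation, and Section~\ref{sect:construction} completes the proof.
Section~\ref{sect:H}, which is not needed for the theorem, recovers the other main result of~\cite{DI}, the Hamiltonian structure.

\medskip
\noindent
{\bf Notation}. \
The operators $\nabla$ and $\Delta$ act on $\bm{x}$.
The Sobolev spaces $H^s$ and $W^{s,\infty}$ are taken on $\mathbf{R}^n$, with integer $s$, and $\langle\cdot,\cdot\rangle$ is the duality extending the $L^2$ product.
For $\bvp=(\varphi_0,\varphi_1,\ldots)^{\rm T}$ we put $\bvp'=(\varphi_1,\ldots)^{\rm T}$.
The index $k$ takes the values $1$ and $2$, and $0/0$ means $0$.

\section{Kakinuma model and the main theorem}\label{sect:model}
To treat both layers at once we put
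\[
(\sigma_1,b_1,N_1,p_{1,i})=(-1,0,N,2i),\qquad(\sigma_2,b_2,N_2,p_{2,i})=(1,b,N^*,p_i).
\]
The thickness of the $k$-th layer is $H_k=h_k+\sigma_k\zeta-b_k$.
Let $\bphi_k=(\phi_{k,i})_{0\leq i\leq N_k}$, and let $\bl_k$ be the vector with components $l_{k,i}=H_k^{p_{k,i}}$.
We write $\partial_H$ for the derivative of a polynomial in $H_k$ with respect to $H_k$, its other arguments being fixed.
The horizontal and vertical velocities on the interface are $\bu_k=\bu_k[\bphi_k]$ and $w_k$, where
\[
\bu_k[\bvp]=\sum_j\bigl(l_{k,j}\nabla\varphi_j-(\partial_Hl_{k,j})\varphi_j\nabla b_k\bigr),\qquad
w_k=\sigma_k\,\partial_H\bl_k\cdot\bphi_k.
\]
Abbreviating $p_{k,i}$ to $q_i$, we define the operator $L_k$ by
\begin{align}\label{L}
(L_k\bvp)_i=\sum_j\biggl\{&-\nabla\cdot\biggl(\frac{H_k^{q_i+q_j+1}}{q_i+q_j+1}\nabla\varphi_j
 -\frac{q_jH_k^{q_i+q_j}}{q_i+q_j}\varphi_j\nabla b_k\biggr)\\
&-\frac{q_iH_k^{q_i+q_j}}{q_i+q_j}\nabla b_k\cdot\nabla\varphi_j
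 +\frac{q_iq_jH_k^{q_i+q_j-1}}{q_i+q_j-1}(1+|\nabla b_k|^2)\varphi_j\biggr\}.\nonumber
\end{align}
The Kakinuma model~\cite[(2.14)--(2.16)]{DI} then reads
\begin{gather}
L_k\bphi_k=\sigma_k(\partial_t\zeta)\bl_k\qquad(k=1,2),\label{kin}\\
\sum_k\sigma_k\rho_k\Bigl(\bl_k\cdot\partial_t\bphi_k+g\zeta+\frac12(|\bu_k|^2+w_k^2)\Bigr)=0,\label{ber}
\end{gather}
and we prescribe
\begin{equation}\label{IC}
(\zeta,\bphi_1,\bphi_2)|_{t=0}=(\zeta_{(0)},\bphi_{1(0)},\bphi_{2(0)}).
\end{equation}
We will often use three consequences of $p_{k,0}=0$: we have $l_{k,0}=1$, the component $(L_k\bvp)_0$ is a divergence, and $\varphi_0$ enters $L_k\bvp$ and $\bu_k[\bvp]$ only through its gradient.

The \emph{compatibility conditions} ask that there be a function $\theta_{(0)}$ with
\begin{equation}\label{CC}
L_k\bphi_{k(0)}=\sigma_k\theta_{(0)}\bl_k\qquad\mbox{at}\quad t=0\qquad(k=1,2).
\end{equation}
Eliminating $\theta_{(0)}$ gives the $N+N^*+1$ relations~\cite[(2.18)--(2.20)]{DI}.

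The matrix $A_{k,0}=((p_{k,i}+p_{k,j}+1)^{-1})_{i,j}$ is the Gram matrix of the monomials $y^{p_{k,i}}$ on $(0,1)$, so it is positive.
With $\bm{1}=(1,\ldots,1)^{\rm T}$ we put
\begin{gather}
\alpha_k=(A_{k,0}^{-1}\bm{1}\cdot\bm{1})^{-1},\qquad\mu_k=\frac{\rho_k}{\alpha_kH_k},\qquad\mu=\mu_1+\mu_2,\nonumber\\
a=(\rho_2-\rho_1)g+\sum_k\rho_k\bigl(\partial_H\bl_k\cdot\partial_t\bphi_k+\bu_k\cdot\partial_H\bu_k+w_k\partial_Hw_k\bigr).\label{a}
\end{gather}
Thus $a=-\partial_z(P_2^{\rm app}-P_1^{\rm app})|_{z=\zeta}$, where $P_k^{\rm app}$ are the pressures that Bernoulli's law assigns to~\eqref{ansatz}.
The \emph{stability condition} is
\begin{equation}\label{SC}
a-\frac{\mu_1\mu_2}{\mu}|\bu_2-\bu_1|^2
=a-\frac{\rho_1\rho_2}{\rho_1H_2\alpha_2+\rho_2H_1\alpha_1}|\bu_2-\bu_1|^2\geq c_0.
\end{equation}

\begin{theorem}[Duch\^ene and Iguchi~\cite{DI}]\label{th}
Fix positive constants $g$, $\rho_1$, $\rho_2$, $h_1$, $h_2$, $c_0$, $M_0$ and an integer $m>\frac n2+1$.
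There is $T>0$ with the following property.
Suppose that $b$ and the initial data satisfy~\eqref{CC}, that~\eqref{SC} and $H_1,H_2\geq c_0$ hold on $\mathbf{R}^n$ at $t=0$, and that
\[
\|(\zeta_{(0)},\nabla\phi_{1,0(0)},\nabla\phi_{2,0(0)})\|_{H^m}
+\|(\bphi_{1(0)}',\bphi_{2(0)}')\|_{H^{m+1}}+\|b\|_{W^{m+2,\infty}}\leq M_0.
\]
Then~\eqref{kin}--\eqref{IC} has a unique solution in the class
\begin{equation}\label{class}
\begin{cases}
\zeta,\nabla\phi_{1,0},\nabla\phi_{2,0}\in C([0,T];H^m)\cap C^1([0,T];H^{m-1}),\\
\bphi_1',\bphi_2'\in C([0,T];H^{m+1})\cap C^1([0,T];H^m).
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}\label{re:gauge}
{\rm
The problem is unchanged if $(\rho_2\mathcal{C}(t),\rho_1\mathcal{C}(t))$ with $\mathcal{C}(0)=0$ is added to $(\phi_{1,0},\phi_{2,0})$.
Uniqueness is necessarily understood modulo this invariance.
}
\end{remark}

\begin{remark}\label{re:a}
{\rm
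The function $a$ contains $\partial_t\bphi_k'$.
As in~\cite[Remark 7.1]{DI}, its value at $t=0$ is the one forced by~\eqref{ber} and the time derivative of~\eqref{kin}.
In the notation of Section~\ref{sect:reduction}, this value is obtained by putting $\partial_t\bphi_k=\bpsi_k(\zeta_{(0)},\theta_{(0)})$.
}
\end{remark}

\section{Analysis of the elliptic operators}\label{sect:elliptic}
From now on $\|b\|_{W^{m+2,\infty}}\leq M_0$, and all constants may depend on $n$, on the exponents $p_{k,i}$, and on the constants fixed in Theorem~\ref{th}.
Note that $m\geq2$.

Let $H^r_{\ul}$ be the space of functions whose $H^r$ norms on the unit cubes are bounded.
It contains $H^r$ and $W^{r,\infty}$.
Since $m-1>\frac n2$, the Sobolev product law~\cite[Theorem 5.1]{BH}, applied on each cube, gives
\begin{equation}\label{product}
\|fv\|_{H^s}\leq C\|f\|_{H^r_{\ul}}\|v\|_{H^{r'}}
\quad\mbox{if}\quad0\leq s\leq\min\{r,r'\},\quad r+r'-s\geq m-1,
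\end{equation}
and likewise with all three norms uniformly local.
We have $H^{m-1}_{\ul}\subset L^\infty$ and $H^m_{\ul}\subset W^{1,\infty}$, so that $H^m_{\ul}$ also multiplies $H^{-1}$.
If $f\in H^m_{\ul}$ has a positive lower bound, then $\|1/f\|_{H^m_{\ul}}$ is controlled by this bound and $\|f\|_{H^m_{\ul}}$.

For $s\geq1$ let $\mathring{H}^s$ be the space of functions with gradient in $H^{s-1}$, modulo constants.
The dual of $\mathring{H}^1$ is $\dot{H}^{-1}=\{\nabla\cdot\bm{v}\,;\,\bm{v}\in L^2\}\subset H^{-1}$.
For $s\geq-1$ we put
\[
Z^s=H^s\cap\dot{H}^{-1},\qquad
X_k^{s+2}=\mathring{H}^{s+2}\times(H^{s+2})^{N_k},\qquad
Y_k^s=Z^s\times(H^s)^{N_k}.
\]
Then $Y_k^{-1}$ is the dual of $X_k^1$, and the divergence maps $H^{s+1}$ into $Z^s$.

Besides $L_k$, we have to invert the following system for $(\bvp_1,\bvp_2,\eta)$:
\begin{equation}\label{system}
L_k\bvp_k-\sigma_k\eta\bl_k=\bff_k\quad(k=1,2),\qquad
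\sum_k\sigma_k\rho_k\bl_k\cdot\bvp_k=f_0.
\end{equation}

\begin{lemma}\label{lem:elliptic}
Let $\|\zeta\|_{H^m}\leq R$ and $H_1,H_2\geq1/R$.
\begin{enumerate}
\item[\rm(i)] For $-1\leq s\leq m-1$, $L_k$ is an isomorphism from $X_k^{s+2}$ onto $Y_k^s$.
\item[\rm(ii)] For $-1\leq s\leq m-2$, the system~\eqref{system} defines an isomorphism from $X_1^{s+2}\times X_2^{s+2}\times Z^s$ onto $Y_1^s\times Y_2^s\times\mathring{H}^{s+2}$.
\end{enumerate}
These maps and their inverses have norms at most $C(R)$.
\end{lemma}

\begin{proof}[{\bf Proof}.]
The maps are bounded by~\eqref{product}.
We first invert them for $s=-1$.
With $\Phi(\bm{x},y)=\sum_iy^{p_{k,i}}\varphi_i(\bm{x})$, the symmetric operator $L_k$ satisfies
\begin{equation}\label{form}
\langle L_k\bvp,\bvp\rangle
=\int_{\mathbf{R}^n}\int_0^{H_k}\bigl(|\nabla\Phi-(\partial_y\Phi)\nabla b_k|^2+(\partial_y\Phi)^2\bigr){\rm d}y\,{\rm d}\bm{x}.
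\end{equation}
The integrand is at least $c(|\nabla\Phi|^2+(\partial_y\Phi)^2)$, and distinct monomials are linearly independent on $(0,1/R)$.
Hence $\langle L_k\bvp,\bvp\rangle\geq c\|\bvp\|_{X_k^1}^2$, and the Lax--Milgram theorem gives (i).
Substituting $\bvp_k=L_k^{-1}(\sigma_k\eta\bl_k+\bff_k)$ reduces~\eqref{system} to
\begin{equation}\label{M}
\cM\eta:=\sum_k\rho_k\bl_k\cdot L_k^{-1}(\eta\bl_k)=f_0-\sum_k\sigma_k\rho_k\bl_k\cdot L_k^{-1}\bff_k.
\end{equation}
The operator $\cM\colon\dot{H}^{-1}\to\mathring{H}^1$ is bounded and symmetric.
Since $L_k^{-1}$ is coercive and $l_{k,0}=1$, we have
$\langle\eta,\cM\eta\rangle\geq c\|\eta\bl_1\|_{Y_1^{-1}}^2\geq c\|\eta\|_{\dot{H}^{-1}}^2$.
So the Lax--Milgram theorem gives (ii) as well.

For the regularity, we expand the divergence in~\eqref{L} and use $\nabla H_k=\sigma_k\nabla\zeta-\nabla b_k$:
\begin{equation}\label{expand}
L_k\bvp=-A_k\Delta\bvp-\sigma_k(\bu_k[\bvp]\cdot\nabla\zeta)\bl_k+E_k\bvp.
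\end{equation}
Here $A_k=H_k\operatorname{diag}(\bl_k)A_{k,0}\operatorname{diag}(\bl_k)$, and $E_k\bvp$ is a linear combination of the components of $\nabla\bvp$ and $\bvp'$ whose coefficients are polynomials in $H_k$, $\nabla b_k$, $\nabla^2b_k$.
The entries of $A_k^{-1}$ are polynomials in $H_k^{-1}$, and $\rho_kA_k^{-1}\bl_k\cdot\bl_k=\mu_k$.
The Leibniz rule and~\eqref{expand} give
\begin{equation}\label{trace}
\Delta(\bl_k\cdot\bvp)=-A_k^{-1}\bl_k\cdot L_k\bvp+\sigma_k(\partial_H\bl_k\cdot\bvp)\Delta\zeta+\Gamma_k\bvp,
\end{equation}
where $\Gamma_k\bvp$ has the same form as $E_k\bvp$, with coefficients that are polynomials in $H_k^{\pm1}$, $\nabla\zeta$, $\nabla b_k$, $\nabla^2b_k$.
By density, \eqref{expand} and~\eqref{trace} hold in $H^{-1}$ for every $\bvp\in X_k^1$.
Applying $\Delta$ to the last equation of~\eqref{system}, we see that every solution satisfies
\begin{equation}\label{key}
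\mu\eta=-\Delta f_0+\sum_k\rho_k\bigl\{(\partial_H\bl_k\cdot\bvp_k)\Delta\zeta
+\sigma_k(\Gamma_k\bvp_k-A_k^{-1}\bl_k\cdot\bff_k)\bigr\}.
\end{equation}

Now let $s\geq0$ and assume the assertions for $s-1$.
In (i), if $L_k\bvp\in Y_k^s$, then $\bvp\in X_k^{s+1}$.
By~\eqref{expand} and~\eqref{product} we get $\Delta\bvp\in H^s$, that is, $\bvp\in X_k^{s+2}$.
In (ii) we know that $\bvp_k\in X_k^{s+1}$, so the right-hand side of~\eqref{key} lies in $H^s$; for the term containing $\Delta\zeta$, use~\eqref{product} with $(r,r')=(m-2,s+1)$.
Thus $\eta\in Z^s$, and (i) gives $\bvp_k\in X_k^{s+2}$.
Each step carries a bound depending only on $R$.
\end{proof}

\section{Reduction to a wave equation}\label{sect:reduction}
\subsection{Elimination of the potentials}
Our unknown will be $U=(\zeta,\theta)$, where $\theta$ stands for $\partial_t\zeta$.
We put
\[
\cE^s=H^s\times Z^{s-1},\qquad
\cO_R=\{U\in\cE^m\,;\,\|U\|_{\cE^m}\leq R,\ H_1,H_2\geq1/R\}.
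\]
For $U\in\cO_R$ we define
\[
\bphi_k(U)=\sigma_kL_k^{-1}(\theta\bl_k)\in X_k^{m+1},
\]
and we compute $\bu_k$ and $w_k$ from it.
Next, we let $(\bpsi_1(U),\bpsi_2(U),\eta(U))\in X_1^m\times X_2^m\times Z^{m-2}$ be the solution of~\eqref{system} with the data
\begin{equation}\label{data}
\begin{split}
\bff_k&=\sigma_k\bigl(\nabla\cdot(\theta\bu_k)\bigr)\bl_k+\theta(\theta+\bu_k\cdot\nabla\zeta-w_k)\partial_H\bl_k\in Y_k^{m-2},\\
f_0&=-\sum_k\sigma_k\rho_k\Bigl(g\zeta+\frac12(|\bu_k|^2+w_k^2)\Bigr)\in H^m.
\end{split}
\end{equation}
Finally, $a(U)$ is given by~\eqref{a} with $\bpsi_k(U)$ in place of $\partial_t\bphi_k$.

\begin{proposition}\label{prop:equiv}
Let $\zeta\in C([0,T];H^m)\cap C^1([0,T];H^{m-1})$ satisfy $\inf H_k>0$, and put $U=(\zeta,\partial_t\zeta)$.
Then $\zeta$ is the first component of a solution of~\eqref{kin}--\eqref{ber} in the class~\eqref{class} if and only if
\begin{equation}\label{newton}
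U\in C([0,T];\cE^m)\cap C^1([0,T];\cE^{m-1}),\qquad\partial_t^2\zeta=\eta(U).
\end{equation}
In this case $\bphi_k=\bphi_k(U)$ and $\partial_t\bphi_k=\bpsi_k(U)$ in $X_k^m$.
The additive constants in $\phi_{1,0}$ and $\phi_{2,0}$ can be prescribed at $t=0$, and are then determined up to the invariance of Remark~\ref{re:gauge}.
\end{proposition}

\begin{proof}[{\bf Proof}.]
Put $\theta=\partial_t\zeta$.
The equations~\eqref{kin} say that $\bphi_k=\sigma_kL_k^{-1}(\theta\bl_k)$, and they contain $\theta=\sigma_k(L_k\bphi_k)_0$.
The coefficients in~\eqref{L} and the components of $\bl_k$ are continuous in $t$ with values in $H^m_{\ul}$, and $C^1$ with values in $H^{m-1}_{\ul}$.
So $L_k$ is continuous in $t$ as an isomorphism $X_k^{m+1}\to Y_k^{m-1}$, and $C^1$ as an isomorphism $X_k^m\to Y_k^{m-2}$.
Under~\eqref{kin}, the regularity~\eqref{class} is therefore equivalent to the regularity in~\eqref{newton}.

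Differentiating the coefficients in~\eqref{L}, with $\partial_tH_k=\sigma_k\theta$, we find
\begin{align*}
((\partial_tL_k)\bphi_k)_i
&=-\sigma_k\nabla\cdot(\theta l_{k,i}\bu_k)+\theta(w_k-\sigma_k\bu_k\cdot\nabla b_k)\partial_Hl_{k,i}\\
&=-\sigma_kl_{k,i}\nabla\cdot(\theta\bu_k)+\theta(w_k-\bu_k\cdot\nabla\zeta)\partial_Hl_{k,i}.
\end{align*}
The time derivative of~\eqref{kin} is thus $L_k\partial_t\bphi_k-\sigma_k(\partial_t\theta)\bl_k=\bff_k$, with $\bff_k$ as in~\eqref{data}.
It follows that~\eqref{ber} holds modulo a function of $t$ if and only if $(\partial_t\bphi_1,\partial_t\bphi_2,\partial_t\theta)$ solves~\eqref{system} with the data~\eqref{data}.
By Lemma~\ref{lem:elliptic}, this happens if and only if $\partial_t\theta=\eta(U)$, and then $\partial_t\bphi_k=\bpsi_k(U)$.

To fix the constants, first keep $\phi_{k,0}(\bm{0},t)$ equal to its prescribed initial value.
The left-hand side of~\eqref{ber} is then a continuous function $c(t)$.
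Adding $C^1$ functions $c_k(t)$ with $c_k(0)=0$ to $\phi_{k,0}$ makes it vanish exactly when $\rho_1c_1-\rho_2c_2=\int_0^tc$.
\end{proof}

\subsection{Bounds and Lipschitz estimates}
Let $B^s$ be one of the scales $H^s$, $H^s_{\ul}$, $\mathring{H}^s$, $Z^s$, $X_k^s$, $Y_k^s$, or a product of them.
For a function $f$ of $U$ we write $f\in[B^s]$ if, for every $R$ and all $U,\tilde{U}\in\cO_R$,
\[
\|f(U)\|_{B^s}\leq C(R),\qquad
\|f(U)-f(\tilde{U})\|_{B^{s-1}}\leq C(R)\|U-\tilde{U}\|_{\cE^{m-1}}.
\]
For instance, $\zeta\in[H^m]$, $\theta\in[Z^{m-1}]$, and $H_k,\nabla b,\nabla^2b\in[H^m_{\ul}]$.
A spatial derivative lowers the index by one.
From~\eqref{product} and $fv-\tilde{f}\tilde{v}=(f-\tilde{f})v+\tilde{f}(v-\tilde{v})$ we see that $[H^m_{\ul}]$ and $[H^{m-1}_{\ul}]$ are algebras, and that
\begin{equation}\label{rules}
[H^m_{\ul}]\cdot[H^s]\subset[H^s]\quad(m-2\leq s\leq m),\qquad
[H^{m-1}_{\ul}]\cdot[H^{m-1}]\subset[H^{m-1}].
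\end{equation}
Since $1/f-1/\tilde{f}=(\tilde{f}-f)/(f\tilde{f})$, we also have $H_k^{-1},\mu^{-1}\in[H^m_{\ul}]$.

\begin{lemma}\label{lem:maps}
We have $\bphi_k\in[X_k^{m+1}]$, $\bu_k,w_k\in[H^m]$, $\bpsi_k\in[X_k^m]$, $\eta\in[Z^{m-2}]$, and $a\in[H^m_{\ul}]$.
\end{lemma}

\begin{proof}[{\bf Proof}.]
Let $\mathcal{L}\colon B^s\to D^s$ be the isomorphism of Lemma~\ref{lem:elliptic}\,(i) with $s=m-1$, or that of Lemma~\ref{lem:elliptic}\,(ii) with $s=m-2$.
In both cases the lemma also applies with the index $s-1$.
The coefficients of $\mathcal{L}$, written as in~\eqref{L}, belong to $[H^m_{\ul}]$, so~\eqref{product} gives
\[
\|(\mathcal{L}-\tilde{\mathcal{L}})v\|_{D^{s-1}}\leq C(R)\|\zeta-\tilde{\zeta}\|_{H^{m-1}}\|v\|_{B^s}.
\]
If $\mathcal{L}v=f$ and $\tilde{\mathcal{L}}\tilde{v}=\tilde{f}$, then $v-\tilde{v}=\mathcal{L}^{-1}(f-\tilde{f}-(\mathcal{L}-\tilde{\mathcal{L}})\tilde{v})$.
Hence $\mathcal{L}^{-1}$ maps $[D^s]$ into $[B^s]$.

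Now $\theta\bl_k\in[Y_k^{m-1}]$, whence $\bphi_k\in[X_k^{m+1}]$ and $\bu_k,w_k\in[H^m]$.
By~\eqref{rules}, the data~\eqref{data} satisfy $\bff_k\in[Y_k^{m-2}]$ and $f_0\in[H^m]$.
This gives the claims on $\bpsi_k$ and $\eta$.
The claim on $a$ follows, because $\partial_H\bl_k\cdot\bpsi_k$ contains only $\bpsi_k'\in[H^m]$.
\end{proof}

\subsection{The wave equation}
We define the coefficients of~\eqref{wave} as functions of $U$ by
\begin{gather*}
\bu=\frac{\mu_1\bu_1+\mu_2\bu_2}{\mu},\qquad
G=\frac1\mu\Bigl(a\,{\rm Id}-\frac{\mu_1\mu_2}{\mu}(\bu_2-\bu_1)\otimes(\bu_2-\bu_1)\Bigr),\\
F=\eta+\nabla\cdot\bigl(2\bu\theta+(\bu\otimes\bu-G)\nabla\zeta\bigr).
\end{gather*}
By the definition of $F$, the equation $\partial_t^2\zeta=\eta(U)$ is the same as~\eqref{wave}.
The smallest eigenvalue of $\mu G$ is the left-hand side of~\eqref{SC}.
The main point of the proof is that $F$ is one derivative smoother than $\eta$.

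\begin{proposition}\label{prop:wave}
We have $\bu,G\in[H^m_{\ul}]$ and $F\in[Z^{m-1}]$.
\end{proposition}

\begin{proof}[{\bf Proof}.]
Lemma~\ref{lem:maps} and~\eqref{rules} give $\bu,G\in[H^m_{\ul}]$ and $F\in[Z^{m-2}]$.
The latter contains the required estimates of $F$ in $\dot{H}^{-1}$, so it remains to show that $F\in[H^{m-1}]$.

We write $\equiv$ for equality modulo $[H^{m-1}]$.
By~\eqref{rules}, such a relation may be multiplied by any element of $[H^{m-1}_{\ul}]$.
We apply~\eqref{key} to $(\bpsi_1,\bpsi_2,\eta)$.
Since $\Gamma_k\bpsi_k\equiv0$ and $\bff_k\equiv\sigma_k(\bu_k\cdot\nabla\theta)\bl_k$, we obtain
\begin{equation}\label{step1}
\mu\eta\equiv\sum_k\bigl\{\sigma_k\rho_k(g\Delta\zeta+\bu_k\cdot\Delta\bu_k+w_k\Delta w_k)
+\rho_k(\partial_H\bl_k\cdot\bpsi_k)\Delta\zeta-\mu_k\bu_k\cdot\nabla\theta\bigr\}.
\end{equation}
In the Leibniz expansions of $\Delta\bu_k$ and $\Delta w_k$, every term lies in $[H^{m-1}]$ unless it contains a third derivative of $\bphi_k$ or a second derivative of $\zeta$.
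Here we use $\nabla^3b\in W^{m-1,\infty}$.
Therefore
\begin{equation}\label{step2}
\Delta\bu_k\equiv\sum_jl_{k,j}\nabla\Delta\phi_{k,j}+\sigma_k(\partial_H\bu_k)\Delta\zeta,\qquad
\Delta w_k\equiv\sigma_k(\partial_Hw_k)\Delta\zeta.
\end{equation}
To remove the third derivatives we use~\eqref{expand} and $L_k\bphi_k=\sigma_k\theta\bl_k$, which give
\[
\Delta\bphi_k+\sigma_k(\theta+\bu_k\cdot\nabla\zeta)A_k^{-1}\bl_k=A_k^{-1}E_k\bphi_k\in[H^m].
\]
Applying $\sigma_k\rho_k\bl_k\cdot(\bu_k\cdot\nabla)$, we get
\begin{equation}\label{step3}
\sigma_k\rho_k\bl_k\cdot(\bu_k\cdot\nabla)\Delta\bphi_k
\equiv-\mu_k\bigl(\bu_k\cdot\nabla\theta+(\bu_k\otimes\bu_k):\nabla^2\zeta\bigr).
\end{equation}
When~\eqref{step2} and~\eqref{step3} are inserted into~\eqref{step1}, the coefficients of $\Delta\zeta$ add up to $a$:
\[
\mu\eta\equiv a\Delta\zeta-\sum_k\mu_k\bigl(2\bu_k\cdot\nabla\theta+(\bu_k\otimes\bu_k):\nabla^2\zeta\bigr).
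\]
Finally, $\sum_k\mu_k\bu_k\otimes\bu_k-a\,{\rm Id}=\mu(\bu\otimes\bu-G)$, so that
\[
F\equiv\eta+2\bu\cdot\nabla\theta+(\bu\otimes\bu-G):\nabla^2\zeta\equiv0.\qedhere
\]
\end{proof}

\section{Analysis of the linear wave equation}\label{sect:linear}
In this section $\bu$ and $G=G^{\rm T}$ are given functions on $\mathbf{R}^n\times[0,T]$ such that
\begin{equation}\label{hyp}
\begin{cases}
G\geq K_0^{-1}{\rm Id},\qquad|\bu|+|G|\leq K_0,\\
\|(\bu,G)(t)\|_{H^m_{\ul}}\leq K,\qquad\|(\bu,G)(t)-(\bu,G)(t')\|_{L^\infty}\leq K|t-t'|,
\end{cases}
\end{equation}
and we put $\cP\chi=\partial_t^2\chi+\nabla\cdot(2\bu\,\partial_t\chi+(\bu\otimes\bu-G)\nabla\chi)$.
The next lemma is standard, but we derive it in the form we need from two classical facts.
\begin{enumerate}
\item[(a)] If $\bu$ and $G$ are smooth with bounded derivatives of all orders, then $\cP$ is strictly hyperbolic, and its Cauchy problem with data in $H^\infty$ and source in $C^\infty([0,T];H^\infty)$ has a solution in $C^\infty([0,T];H^\infty)$; see~\cite[Section 23.2]{Hormander}.
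\item[(b)] Let $S_0,\ldots,S_n$ be symmetric matrices, bounded and Lipschitz in $(\bm{x},t)$, with $S_0$ uniformly positive.
If $V$ and $\bm{h}=S_0\partial_tV+\sum_jS_j\partial_jV$ lie in $L^2(0,T;L^2)$, then $V\in C([0,T];L^2)$ and
$\frac{\rm d}{{\rm d}t}\langle S_0V,V\rangle=\langle(\partial_tS_0+\sum_j\partial_jS_j)V+2\bm{h},V\rangle$.
This is Friedrichs' identity of weak and strong solutions; see~\cite{Friedrichs,Metivier}.
\end{enumerate}

\begin{lemma}\label{lem:linear}
Assume~\eqref{hyp}, and let $s\in\{m-1,m\}$ and $f\in L^\infty(0,T;Z^{s-1})$.
For any initial data in $\cE^s$, the equation $\cP\chi=f$ has exactly one solution with $W=(\chi,\partial_t\chi)\in L^\infty(0,T;\cE^s)$.
Moreover, $W\in C([0,T];\cE^s)$ and
\begin{equation}\label{energy}
\|W(t)\|_{\cE^s}\leq C_0{\rm e}^{Ct}\Bigl(\|W(0)\|_{\cE^s}+\int_0^t\|f(\tau)\|_{Z^{s-1}}{\rm d}\tau\Bigr),
\end{equation}
where $C_0=C_0(K_0)\geq1$ and $C=C(K_0,K)$.
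\end{lemma}

\begin{proof}[{\bf Proof}.]
Let $\chi$ be such a solution and $|\beta|\leq s-1$.
The commutator $[\partial^\beta,\cP]\chi$ is a sum of products of $\partial^\gamma(\bu,\bu\otimes\bu-G)$ and $\partial^{\gamma'}(\partial_t\chi,\nabla\chi)$ with $|\gamma|\geq1$ and $|\gamma|+|\gamma'|\leq s$.
By~\eqref{product}, its $L^2$ norm is at most $C\|W\|_{\cE^s}$.
With $D_t=\partial_t+\bu\cdot\nabla$, the functions $v=D_t\partial^\beta\chi$ and $\bm{q}=\nabla\partial^\beta\chi$ therefore satisfy
\[
D_tv-G:\nabla\bm{q}=\partial^\beta f+r_0,\qquad GD_t\bm{q}-G\nabla v=\bm{r},\qquad
\|(r_0,\bm{r})\|_{L^2}\leq C\|W\|_{\cE^s}.
\]
This system is symmetric with $S_0=\operatorname{diag}(1,G)$, so (b) applies to it.
The equation also gives $\|\partial_t^2\chi\|_{\dot{H}^{-1}}\leq C\|W\|_{\cE^s}+\|f\|_{\dot{H}^{-1}}$.
Hence $W$ is continuous in $\cE^s$, and
\[
e=\|\chi\|_{L^2}^2+\|\partial_t\chi\|_{\dot{H}^{-1}}^2
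+\sum_{|\beta|\leq s-1}\bigl(\|D_t\partial^\beta\chi\|_{L^2}^2+\langle G\nabla\partial^\beta\chi,\nabla\partial^\beta\chi\rangle\bigr)
\]
satisfies $\frac{{\rm d}e}{{\rm d}t}\leq Ce+C(K_0)\|f\|_{Z^{s-1}}e^{1/2}$.
Since $e$ is equivalent to $\|W\|_{\cE^s}^2$ with constants depending only on $K_0$, we obtain~\eqref{energy} and the uniqueness.

For the existence, we extend $\bu$ and $G$ constantly in time and $f$ by zero, and mollify them and the initial data.
This preserves~\eqref{hyp}.
The solutions given by (a) have $\partial_t\chi\in\dot{H}^{-1}$, as one sees by integrating the equation in time, so~\eqref{energy} bounds them uniformly.
The mollified coefficients converge uniformly, and a weak-$*$ limit solves the problem.
\end{proof}

\section{Construction of the solution}\label{sect:construction}
\begin{proof}[{\bf Proof of Theorem~\ref{th}}.]
We write $\cP_U$ for the operator $\cP$ with the coefficients $\bu(U(t))$ and $G(U(t))$.
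By~\eqref{CC} we have $\theta_{(0)}=(L_2\bphi_{2(0)})_0\in Z^{m-1}$, so $U_{(0)}=(\zeta_{(0)},\theta_{(0)})$ lies in some $\cO_{R_0}$ and $\bphi_k(U_{(0)})=\bphi_{k(0)}$.
By~\eqref{SC} and Proposition~\ref{prop:wave}, there is $K_0$ such that $G\geq2K_0^{-1}{\rm Id}$ and $|\bu|+|G|\leq K_0/2$ at $U_{(0)}$.
Both $R_0$ and $K_0$ depend only on the fixed constants, and so will $R$, $R_1$, and $T$ below.
By Proposition~\ref{prop:equiv}, it suffices to solve $\cP_U\zeta=F(U)$ with $U(0)=U_{(0)}$.

\medskip
\noindent
\emph{The iteration map.}
Put $R=2C_0(K_0)R_0$.
If $\cP_U\chi=F(U)$, with $U(t)\in\cO_R$ and with $W=(\chi,\partial_t\chi)$ bounded by $R$ in $\cE^m$, then the equation itself and Proposition~\ref{prop:wave} give
\begin{equation}\label{R1}
\|\partial_tW\|_{\cE^{m-1}}\leq R_1,
\end{equation}
where $R_1$ depends only on $R$.
Let $\mathcal{S}$ be the set of maps $U\colon[0,T]\to\cO_R$ with $U(0)=U_{(0)}$ that are $R_1$-Lipschitz in $\cE^{m-1}$.
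Since $\cO_R$ is closed in $\cE^{m-1}$, the nonempty set $\mathcal{S}$ is complete for the distance of $C([0,T];\cE^{m-1})$.

Let $U\in\mathcal{S}$.
By Proposition~\ref{prop:wave}, $\bu(U)$ and $G(U)$ are bounded in $H^m_{\ul}$ and Lipschitz in time with values in $H^{m-1}_{\ul}\subset L^\infty$.
They thus satisfy~\eqref{hyp} with some $K=K(R,R_1)$, provided that $T$ is small.
The source $F(U)$ is continuous in $Z^{m-2}$ and bounded by $C(R)$ in $Z^{m-1}$.
Lemma~\ref{lem:linear} gives a solution $W\in C([0,T];\cE^m)$ of $\cP_U\chi=F(U)$ with $W(0)=U_{(0)}$, and
\[
\|W(t)\|_{\cE^m}\leq C_0{\rm e}^{CT}(R_0+C(R)T)\leq R
\]
for small $T$.
Then~\eqref{R1} holds, and the thicknesses associated with $\chi$ are at least $1/R_0-CR_1T\geq1/R$ for small $T$.
So $U\mapsto W$ maps $\mathcal{S}$ into itself.

\medskip
\noindent
\emph{Contraction.}
If $W$ and $\tilde{W}$ are the images of $U$ and $\tilde{U}$, then
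\[
\cP_U(\chi-\tilde{\chi})=F(U)-F(\tilde{U})-(\cP_U-\cP_{\tilde{U}})\tilde{\chi}.
\]
By Proposition~\ref{prop:wave} and~\eqref{product}, the right-hand side is bounded in $Z^{m-2}$ by $C\|U-\tilde{U}\|_{\cE^{m-1}}$.
Lemma~\ref{lem:linear} with $s=m-1$ gives
\begin{equation}\label{contraction}
\|W(t)-\tilde{W}(t)\|_{\cE^{m-1}}\leq C\int_0^t\|U(\tau)-\tilde{U}(\tau)\|_{\cE^{m-1}}{\rm d}\tau.
\end{equation}
For small $T$ the map is a contraction.
Its fixed point $U=(\zeta,\partial_t\zeta)$ belongs to $C([0,T];\cE^m)$, as every image does, and the equation shows that $\partial_t^2\zeta\in C([0,T];Z^{m-2})$.
Thus~\eqref{newton} holds, and Proposition~\ref{prop:equiv} provides a solution of~\eqref{kin}--\eqref{IC} in the class~\eqref{class}.

\medskip
\noindent
\emph{Uniqueness.}
Let $\tilde{U}=(\tilde{\zeta},\partial_t\tilde{\zeta})$ come from another solution in the class~\eqref{class}.
By~\eqref{kin} and~\eqref{CC}, $\tilde{U}(0)=U_{(0)}$.
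Suppose that $\tilde{U}(t_0)=U(t_0)$ for some $t_0<T$.
By continuity and Proposition~\ref{prop:equiv}, on some interval $[t_0,t_0+\delta]$ both $U$ and $\tilde{U}$ stay in one set $\cO_{\tilde{R}}$ and solve~\eqref{wave}.
The proof of~\eqref{contraction} used~\eqref{hyp} only for $U$, so it applies on this interval with $W=U$ and $\tilde{W}=\tilde{U}$.
Gronwall's inequality gives $U=\tilde{U}$ there, and hence on $[0,T]$.
By Proposition~\ref{prop:equiv}, the potentials agree as well, in the sense of Remark~\ref{re:gauge}.
\end{proof}

\section{Hamiltonian structure}\label{sect:H}
We finally recover~\cite[Theorem 8.4]{DI}.
Only the case $s=-1$ of Lemma~\ref{lem:elliptic} is needed, so $b\in W^{m,\infty}$ suffices here.
The canonical variable, modeled on that of T.~B.~Benjamin and T.~J.~Bridges~\cite{BB}, is $\phi=\sum_k\sigma_k\rho_k\bl_k\cdot\bphi_k$.
If $L_k\bphi_k=\sigma_k\theta\bl_k$, then $\phi=\cM\theta$ by~\eqref{M}.
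So $(\zeta,\phi)$ determines $\theta=\cM^{-1}\phi$ and $\bphi_k=\sigma_kL_k^{-1}(\theta\bl_k)$, and by~\eqref{form} the total energy is
\[
\mathscr{H}(\zeta,\phi)=\frac12\langle\cM^{-1}\phi,\phi\rangle+\frac12(\rho_2-\rho_1)g\|\zeta\|_{L^2}^2.
\]

\begin{proposition}
The functional $\mathscr{H}$ is smooth on $\{(\zeta,\phi)\in H^m\times\mathring{H}^1\,;\,\inf H_k>0\}$.
For regular solutions, with the potentials taken modulo functions of $t$, the above correspondence makes~\eqref{kin}--\eqref{ber} equivalent to
$\partial_t\zeta=\delta_\phi\mathscr{H}$, $\partial_t\phi=-\delta_\zeta\mathscr{H}$.
\end{proposition}

\begin{proof}[{\bf Proof}.]
Since $L_k$ and $\bl_k$ are polynomials in $\zeta$, the operators $L_k^{-1}$, $\cM$, and $\cM^{-1}$ depend smoothly on $\zeta$.
We have $\delta_\phi\mathscr{H}=\theta$, so the first of Hamilton's equations is~\eqref{kin}.
Let a dot denote the variation in a direction $\dot{\zeta}$.
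By~\eqref{M} and~\eqref{form}, the variation of $\langle\cM^{-1}\phi,\phi\rangle$ is
\[
-\langle\theta,\dot{\cM}\theta\rangle
=\sum_k\rho_k\langle\dot{L}_k\bphi_k-2\sigma_k\theta\dot{\bl}_k,\bphi_k\rangle
=\sum_k\sigma_k\rho_k\langle|\bu_k|^2+w_k^2-2\theta w_k,\dot{\zeta}\rangle.
\]
On the other hand, $\partial_t\phi=\sum_k\sigma_k\rho_k(\bl_k\cdot\partial_t\bphi_k+w_k\partial_t\zeta)$.
When $\partial_t\zeta=\theta$, the sum $\partial_t\phi+\delta_\zeta\mathscr{H}$ is therefore the left-hand side of~\eqref{ber}.
\end{proof}

\end{document}
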